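\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Einstein Relation for Degenerate Hopping Carriers in Disordered
Organic Semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has remained unclear which Einstein relation connects the mobility
$\mu$ of hopping carriers with their mean square displacement once a
Gaussian density of states is partly filled. We study the full
many-carrier master equation at zero field. For a finite hopping range and
a small concentration $p$ we prove that the classical relation holds up to
a factor $\exp[\pm Cp(1+\sigma/k_BT)]$, with $C$ independent of the
temperature and of the disorder width $\sigma$. It therefore survives deep
in the degenerate regime, where the generalized Einstein factor diverges.
A weaker bound with the same consequence is proved for variable range
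hopping.
\end{abstract}

\maketitle

Charge in an amorphous organic film moves by hops between localized
states, whose energies have a Gaussian distribution with a width $\sigma$
of several $k_BT$ \cite{bassler}. The tail of this distribution fills
quickly, so the carriers are degenerate even when their number $p$ per
site is small. It is then not obvious whether the diffusion coefficient
and the mobility obey the classical relation \cite{einstein}
\begin{equation}
\frac{D}{\mu}=\frac{k_BT}{q},
\label{classical}
\end{equation}
where $q$ is the carrier charge, or the generalized one \cite{roichman},
\begin{equation}
\frac{D}{\mu}=\gamma\,\frac{k_BT}{q},\qquad
\gamma=\frac{p}{k_BT\,\partial p/\partial E_F},
\label{general}
\end{equation}
where $E_F$ is the Fermi level. A finite field is known to cause
deviations \cite{richert,nenashev}, while for a single carrier at
vanishing field Eq.~(\ref{classical}) has been proved in several random
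media \cite{single}. Li, Lu and Liu \cite{li} addressed finite
concentrations by computing $D$ from the variance of a hop. They found
that $D/\mu$ grows with disorder and field but depends only weakly on
$p$, in conflict with Eq.~(\ref{general}). Their averaging over single
hops, however, has no error estimate.

The rigorous results at finite $p$ concern the spreading of density
profiles. For bounded site energies this is governed by
Eq.~(\ref{general}) \cite{fm,quastel}, with a coefficient that is
continuous at $p=0$ \cite{quastel}. The mean square displacement of the
carriers defines a different quantity, the self-diffusion coefficient. It
is commonly assumed to obey Eq.~(\ref{classical}), approximately at least
\cite{bisquert}, which amounts to neglecting correlations between
carriers. The mean-field master equation used for device mobilities
\cite{pasveer} also neglects correlations. Their effect is small in some
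numerical studies \cite{cottaar}, but in other systems they change even
the activation energy \cite{richards,agam,shumilin}. To our knowledge no
bound on it is available in the degenerate regime of a Gaussian density of
states.

In this Letter we prove such a bound. With $D$ the self-diffusion
coefficient and a finite hopping range,
\begin{equation}
\left|\ln\frac{qD}{\mu k_BT}\right|\le
Cp\left(1+\frac{\sigma}{k_BT}\right)
\label{main}
\end{equation}
for all temperatures and all $p$ below a constant $p_0$. We also obtain the
concentration dependence of $D$ and $\mu$ with the same accuracy, and a
weaker bound for an unlimited hopping range.

\textit{Model}.---The sites form a periodic cubic lattice of odd side $L$
and unit spacing, in dimension $d\ge2$. Their energies $E_x$ are
independent, with density
$g(E)=e^{-E^2/2\sigma^2}/\sqrt{2\pi}\sigma$. We write $\beta=1/k_BT$ and
$s=\beta\sigma$, and $\langle\cdot\rangle$ denotes the disorder average. A
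site holds at most one carrier, and there is no other interaction. In a
field $F$ along the unit vector $n$, a carrier at $x$ hops to an empty site
$y$ at the Miller--Abrahams rate \cite{miller}
\begin{equation}
\nu_{xy}\exp\left[-\beta\max(E_y-E_x-qF\ell_{xy},0)\right].
\label{rate}
\end{equation}
Here $\ell_{xy}$ is the component along $n$ of the shortest vector from
$x$ to $y$. For the symmetric prefactors, in units of the attempt
frequency, we consider two cases.

(i) Finite range: $\nu_{xy}=0$ if $|x-y|_\infty>R$. The nonzero
prefactors are arbitrary numbers in an interval $[\nu_*,1]$ with
$\nu_*>0$, and include those of all nearest neighbors.

(ii) Variable range: $\nu_{xy}=e^{-2\alpha|x-y|}$ for all pairs, with
$\alpha>0$.

Constants $C$ may change from line to line, but never depend on $s$, $p$
or $L$.

In equilibrium the sites are occupied independently with probabilities
$f_x=f(E_x)$, where
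\begin{equation}
f(E)=\frac{ze^{-\beta E}}{1+ze^{-\beta E}},\qquad z=e^{\beta E_F},
\end{equation}
and $p=\int gf\,dE$. We call this distribution $\pi$. The carrier number is
drawn from $\pi$ and is then conserved. In a given sample, let
$\beta qF\Sigma_\mu+o(F)$ be the mean stationary velocity along $n$, summed
over all carriers. Let $2t\Sigma_D+o(t)$ be the sum of their mean square
displacements along $n$ after a long time $t$ at $F=0$. The transport
coefficients per carrier are
\begin{equation}
\mu=\frac{\beta q\langle\Sigma_\mu\rangle}{pL^d},\qquad
D=\frac{\langle\Sigma_D\rangle}{pL^d},
\label{defs}
\end{equation}
so that $qD/\mu k_BT=\langle\Sigma_D\rangle/\langle\Sigma_\mu\rangle$.

Both quantities obey a standard minimum principle \cite{spohn}. For a
finite Markov chain with detailed balance, let $k_{ab}$ be the equilibrium
flux between states $a$ and $b$, let $\ell_{ab}$ be the displacement, and
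put
\begin{equation}
\Sigma=\min_u\sum_{\{a,b\}}k_{ab}(\ell_{ab}+u_b-u_a)^2 .
\label{minimum}
\end{equation}
For the minimizing $u$, the total displacement plus $u$ is a martingale,
so the mean square displacement grows as $2t\Sigma$. In a weak field, write
the stationary weights as the equilibrium ones times
$1-\beta qFu_a+o(F)$. The net flux is then
$\beta qFk_{ab}(\ell_{ab}+u_b-u_a)+o(F)$. Stationarity is exactly the
condition that $u$ be a minimizer, and the velocity is
$\beta qF\Sigma+o(F)$.

For the mobility, the states are configurations of unlabeled carriers.
Each hop is specified uniquely by its bond $xy$ and by the configuration
$\zeta$ of the carriers that stay at rest. Its flux is
$z\pi(\zeta)c_{xy}$, with
\begin{equation}
c_{xy}=\nu_{xy}\,e^{-\beta\max(E_x,E_y)} .
\end{equation}
Therefore
\begin{multline}
\Sigma_\mu=\min_\Phi\ z\sum_\zeta\pi(\zeta){\sum_{xy}}'c_{xy}\\
\times\left[\ell_{xy}+\Phi(\zeta+y)-\Phi(\zeta+x)\right]^2 .
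\label{smu}
\end{multline}
Each bond is counted once, the prime requires both its ends to be empty in
$\zeta$, and $\zeta+x$ has one more carrier at $x$.

For the diffusion coefficient, a state consists of the position $x$ of one
marked carrier and the configuration $\zeta$ of the others. Giving it the
weight $\pi(\zeta+x)$ performs the sum over carriers, and
\begin{multline}
\Sigma_D=\min_\Psi\Big\{\mathcal{H}(\Psi)
+z\sum_\zeta\pi(\zeta){\sum_{xy}}'c_{xy}\\
\times\left[\ell_{xy}+\Psi(y,\zeta)-\Psi(x,\zeta)\right]^2\Big\}.
\label{sd}
\end{multline}
The term $\mathcal{H}\ge0$ collects the hops of the other carriers. It
vanishes if $\Psi$ does not depend on $\zeta$.

We compare both expressions with the conductance of a one-carrier resistor
network,
\begin{equation}
S=\min_\phi\sum_{xy}c_{xy}V_{xy}^2,\qquad
V_{xy}=\ell_{xy}+\phi_y-\phi_x .
\label{network}
\end{equation}
Let $S^\zeta$ be its value when the sites occupied in $\zeta$ are removed.
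Dropping $\mathcal{H}$ and minimizing separately for each $\zeta$ can only
lower Eqs.~(\ref{smu}) and (\ref{sd}), and gives the same result for both.
Conversely, take $\Psi(x,\zeta)=\phi_x$, and let $\Phi$ be the sum of
$\phi$ over the occupied sites. Both expressions then become
$z\sum c_{xy}(1-f_x)(1-f_y)V_{xy}^2$, whose minimum is the mean-field
conductance $\Sigma_{\rm MF}$. Thus, in every sample,
\begin{equation}
z\sum_\zeta\pi(\zeta)S^\zeta\ \le\ \Sigma_\mu,\ \Sigma_D\ \le\
\Sigma_{\rm MF}\ \le\ zS .
\label{sandwich}
\end{equation}
The inequality $\Sigma_\mu\le\Sigma_{\rm MF}$ is known \cite{shumilin}, and
discarding hops is a familiar way to bound a diffusion coefficient from
below \cite{spohn}.

The main task is to show that removing the occupied sites changes $S$ only
slightly. This is delicate because those sites are the deepest ones, and
typical conductances differ by factors exponential in $s$. We first bound
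the effect of a single site. For this purpose assume only that the bonds
have range at most $R$, that $\nu_{xy}\le1$, and that $\nu_{xy}\ge\nu_*$
for nearest neighbors.

For $0\le\lambda\le1$, remove each site $x$ independently with probability
$\lambda f_x$ by setting $E_x=+\infty$, and denote the resulting average by
$\langle\cdot\rangle_\lambda$. The energies remain independent. They have
density $g_\lambda=g(1-\lambda f)$ and weight $\lambda p$ at $+\infty$. The
average of the left side of Eq.~(\ref{sandwich}) is
$z\langle S\rangle_1$. From now on $V_{xy}$ is the voltage for a minimizer
of Eq.~(\ref{network}), and $j_{xy}=c_{xy}V_{xy}$ is the current. Define
\begin{align}
I_x&=S\big|_{E_x=-\infty}-S\big|_{E_x=+\infty},\\
Y_x&=I_x+\sup_{E_x}\ \max_{y:\,c_{xy}>0}\left(V_{xy}^2+j_{xy}^2\right),
\end{align}
where an empty maximum is zero. Neither quantity depends on $E_x$.

Cut the lattice into a grid of blocks with sides between $R$ and $2R$. Two
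blocks \emph{touch} if they share at least a corner, so a bond joins equal
or touching blocks. Fix $b>0$, and call a block \emph{good} if all its
sites have $|E|\le b\sigma$. Blocks are bad independently, with probability
at most
\begin{equation}
\epsilon=(2R)^d\left(2e^{-b^2/2}+p\right).
\end{equation}
The number of sets of $m$ blocks that are connected by touching and contain
a given block is at most $a^m$, with $a=a(d)$. We assume $a\epsilon\le1/2$.

Let $A_x$ consist of the block of $x$ and all bad blocks linked to it by
chains of touching bad blocks. Let $\chi_x=1$ if $A_x$ has at most $L/20R$
blocks, and $\chi_x=0$ otherwise. The probability that $A_x$ has at least
$m$ blocks is at most $a^m\epsilon^{m-1}$, so $\chi_x=0$ is exponentially
unlikely in $L$. We claim that
\begin{equation}
\sum_x\langle\chi_xY_x\rangle_\lambda\le\Lambda\langle S\rangle_\lambda,
\qquad\Lambda=CR^{17d}e^{8bs},
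\label{local}
\end{equation}
where $C$ depends only on $d$ and $\nu_*$. The proof is a Peierls-type sum
over clusters and has four steps.

First, we enclose $x$ in a shell. Suppose $A_x=A$ has $m\le L/20R$ blocks.
Then $A$ and its surroundings can be regarded as part of the infinite
lattice. Call a block \emph{exterior} if it is joined to infinity by a
face-to-face path of blocks avoiding $A$. Let $U$ be the union of the
non-exterior blocks, and $\Gamma$ the union of the exterior blocks that
touch $A$. All blocks of $\Gamma$ are good. We use Kesten's theorem
\cite{kesten}: if $A$ is finite and connected by touching, then $\Gamma$ is
connected through faces.

Every bond that leaves $U$ ends in $\Gamma$. Indeed, two touching blocks
are joined by a face-to-face path within a $2\times\dots\times2$ cube of
blocks. If only one of the two is exterior, this path meets $A$, and so the
exterior one touches $A$.

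The numbers of sites in $\Gamma$ and of bonds with an end in $\Gamma$ are
at most $N=CR^{2d}m$. Put $K=e^{bs}/\nu_*$ and $\theta=(NK)^2$. Every bond
with an end in $\Gamma$ has $c\le K$, and every nearest-neighbor bond
within $\Gamma$ has $c\ge1/K$.

Second, we bound everything inside the shell by the dissipation on it. On
$U\cup\Gamma$ the voltages are differences of the potential
$\psi_y=n\cdot y+\phi_y$. Let $W(\psi)$ be the sum of
$c_{yy'}(\psi_y-\psi_{y'})^2$ over nearest-neighbor bonds within $\Gamma$.
By the Cauchy--Schwarz inequality along a path in $\Gamma$, any two values
of $\psi$ on $\Gamma$ differ by at most $(NKW)^{1/2}$.

Call a bond \emph{inner} if it has an end in $U$, and \emph{outer}
otherwise. By the maximum principle, the same bound $(NKW)^{1/2}$ holds for
the voltage on every conducting inner bond. The current is conserved in $U$
and flows monotonically in $\psi$, so it has no loops there. Hence the
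current on an inner bond is at most the sum of $|j|$ over the bonds between
$\Gamma$ and $U$. Consequently
\begin{equation}
V^2\le\theta W,\qquad j^2\le\theta^2W
\label{inner}
\end{equation}
on conducting inner bonds, whatever the energies in $U$.

Let $Q(\psi)$ be the least dissipation on the inner bonds for given values
of $\psi$ on $\Gamma$. It is a nonnegative quadratic form. Taking $\psi$
constant on $U$, equal to one of its values on $\Gamma$, shows that
\begin{equation}
Q(\psi)\le\theta W(\psi).
\label{Q}
\end{equation}
Now let $\psi^0$ be a minimizing potential when all of $U$ is removed. Use
it as a trial potential outside $U$ for $E_x=-\infty$. Since $S$ at
$E_x=+\infty$ is at least $S$ with $U$ removed, we obtain
\begin{equation}
I_x\le\theta W(\psi^0).
\label{Ibound}
\end{equation}

Third, we show that $W$ is insensitive to the energies in $U$. Take two
networks that agree outside $U$, with forms $Q$, $Q'$ and minimizers
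$\phi$, $\phi'$. Put $h=\phi-\phi'$, and let $\|h\|^2$ be the sum of
$c_{yy'}(h_y-h_{y'})^2$ over outer bonds, so that $W(h)\le\|h\|^2$.
Subtract the stationarity conditions of the two networks in the direction
$h$. In terms of the bilinear forms of $Q$ and $Q'$, this gives
\begin{equation}
\|h\|^2+Q(h,h)=Q'(\psi',h)-Q(\psi',h).
\end{equation}
By Eq.~(\ref{Q}) the right side is at most $2\theta W(\psi')^{1/2}\|h\|$.
Thus $\|h\|\le2\theta W(\psi')^{1/2}$, and the triangle inequality gives
$W(\psi)\le9\theta^2W(\psi')$. Combining this with Eqs.~(\ref{inner}) and
(\ref{Ibound}), we find
\begin{equation}
Y_x\le27\,\theta^4\,W(\psi')
\label{compare}
\end{equation}
for \emph{any} choice of the primed energies in $U$.

Fourth, we average. Choose the primed network by drawing fresh energies in
$A$ and keeping all the others. It has the same distribution as the
original network and is independent of the original energies in $A$. The
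event $A_x=A$ requires $m-1$ specified blocks of $A$ to be bad in the
original network. It therefore contributes at most
$27\theta^4\epsilon^{m-1}\langle W_A\rangle_\lambda$ to
$\langle\chi_xY_x\rangle_\lambda$. Here $W_A$ is the dissipation on the
nearest-neighbor bonds within the shell of $A$, averaged without any
conditioning.

Each $A$ arises for at most $(2R)^dm$ sites $x$. A given bond lies in the
shell of at most $a^{m+1}$ sets $A$ of size $m$, so these sets have
$\sum_AW_A\le a^{m+1}S$. Altogether
\begin{equation}
\sum_x\langle\chi_xY_x\rangle_\lambda\le
CR^{17d}K^8\langle S\rangle_\lambda\sum_{m\ge1}m^9(a\epsilon)^{m-1},
\end{equation}
which proves Eq.~(\ref{local}).

Large clusters are harmless. The trial potential $\phi=0$ gives
$I_x\le CR^{d+2}\sum_{y\ne x}e^{-\beta E_y}$. At $\lambda=0$ we also have
$V_{xy}^2\le S/c_{xy}$ for nearest neighbors. The second moments of these
bounds grow only as powers of $L$. By the Cauchy--Schwarz inequality, the
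terms with $\chi_x=0$ therefore contribute a vanishing amount to
$\sum_x\langle I_x\rangle_\lambda$, and likewise to the nearest-neighbor
sum $\sum\langle V_{xy}^2\rangle_0$. We write $r_L$ for such errors. They
tend to zero as $L\to\infty$ at fixed $s$ and $R$, uniformly in $\lambda$
and $p$.

We can now remove the occupied sites. Since the energies are independent,
the derivative with respect to $\lambda$ is a sum over sites, as in Russo's
formula of percolation theory \cite{russo}:
\begin{align}
\frac{d\langle S\rangle_\lambda}{d\lambda}
&=-\sum_x\int gf\left\langle S\big|_{E_x=E}-S\big|_{E_x=+\infty}
\right\rangle_\lambda dE\nonumber\\
&\ge-p\sum_x\langle I_x\rangle_\lambda .
\end{align}
Suppose that, for some $\Xi$ and all $\lambda$,
\begin{equation}
\sum_x\langle I_x\rangle_\lambda\le\Xi\langle S\rangle_\lambda+r_L .
\label{Xi}
\end{equation}
Integration then gives
$\langle S\rangle_1\ge e^{-p\Xi}\langle S\rangle_0-pr_L$.

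To absorb the error, keep only the straight lines of bonds along an axis
$k$ with $n_k^2\ge1/d$. Each line contributes at least
$L^2n_k^2/\sum c^{-1}$, so Jensen's inequality gives
$\langle S\rangle_0\ge L^d\nu_*e^{-s^2/2}/2d$. For large $L$ we thus have
$r_L\le e^{-\Xi}\langle S\rangle_0$, and for $p\le1/2$,
\begin{equation}
\langle S\rangle_1\ge e^{-p(\Xi+2)}\langle S\rangle_0 .
\label{dilution}
\end{equation}

Equation (\ref{local}) gives $\Xi=\Lambda$, which is exponentially large in
$s$. In case (i) it can be reduced to $C(1+s)$. Choose $b$ and $p_0$ so
that $a\epsilon\le1/2$ for $p\le p_0$, and put $B=8b$. Let
\begin{equation}
w_x(E)=\sum_{y:\,E_y<E}c_{xy}V_{xy}^2\,\Big|_{E_x=E}
\end{equation}
be the dissipation on the bonds whose higher end is $x$. As a function of
$E_x$, the conductance $S$ is continuous and piecewise smooth, with
derivative $-\beta w_x$. Moreover, no bond has two higher ends. Hence
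\begin{equation}
I_x=\beta\int w_x\,dE,\qquad
\sum_x\int g_\lambda\langle w_x\rangle_\lambda\,dE
\le\langle S\rangle_\lambda .
\label{sumrule}
\end{equation}

We split the first integral at $|E|=B\sigma$. Since
$p\ge\frac12\int_{-\infty}^{E_F}g\,dE$, reducing $p_0$ ensures that
$E_F\le-B\sigma$. Then $g_\lambda\ge g(B\sigma)/2$ for $|E|\le B\sigma$. By
the second relation in Eq.~(\ref{sumrule}), this range contributes at most
\begin{equation}
\frac{2\beta}{g(B\sigma)}\langle S\rangle_\lambda
=Cs\,\langle S\rangle_\lambda
\end{equation}
to $\sum_x\langle I_x\rangle_\lambda$.

For the remaining energies, note that each bond counted in $w_x(E)$ has
$c=\nu e^{-\beta E}$ with $\nu_*\le\nu\le1$. Write its dissipation as
$cV^2$ for $E>0$ and as $j^2/c$ for $E<0$. This gives
$w_x(E)\le Ce^{-\beta|E|}Y_x$. By Eq.~(\ref{local}), the range
$|E|>B\sigma$ contributes at most
\begin{equation}
Ce^{-Bs}\Lambda\langle S\rangle_\lambda+r_L
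\le C\langle S\rangle_\lambda+r_L .
\end{equation}
The exponential factors cancel, and Eq.~(\ref{Xi}) holds with
$\Xi=C(1+s)$. Equations (\ref{sandwich}) and (\ref{dilution}) now give our
main result.

\emph{In case (i) there are constants $p_0>0$ and $C$, depending only on
$d$, $R$ and $\nu_*$, such that for all $s>0$, $p\le p_0$ and
$L\ge L_0(s)$,}
\begin{equation}
e^{-\delta}\le\frac{\langle\Sigma\rangle}{z\langle S\rangle_0}\le1,
\qquad\delta=Cp(1+s),
\label{result1}
\end{equation}
\emph{where $\Sigma$ is any of $\Sigma_D$, $\Sigma_\mu$ and
$\Sigma_{\rm MF}$. In particular, Eq.~(\ref{main}) holds.}

This also bounds the error of the mean-field master equation in the Ohmic
regime by a factor $e^{\delta}$.

For variable range hopping, Pauli blocking limits the strength of long
bonds and allows a cutoff. Put
\begin{equation}
\kappa=2+s+\ln\frac1p,\qquad
R=\left\lceil\frac{s^2/2+2\ln(1/p)}{\alpha}\right\rceil .
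\end{equation}
Because $f\le ze^{-\beta E}$, we have $z\ge pe^{-s^2/2}$, and therefore
$e^{-\alpha R}\le pz$. Let $S$ now refer to the network cut off at range
$R$, with $\nu_*=e^{-2\alpha}$. Choose $b$ so that
$2a(2R)^de^{-b^2/2}=1/4$. Then $R\le C\kappa^2$, $b\le C\sqrt{\ln\kappa}$,
and $\Lambda\le\kappa^Ce^{Cs\sqrt{\ln\kappa}}$. The condition
$a\epsilon\le1/2$ holds whenever $p\kappa^C\le1$ with $C$ large enough.

Deleting bonds lowers the left side of Eq.~(\ref{sandwich}). So
Eq.~(\ref{dilution}), with $\Xi=\Lambda$, bounds
$\langle\Sigma_\mu\rangle$ and $\langle\Sigma_D\rangle$ from below by
$ze^{-p(\Lambda+2)}\langle S\rangle_0$.

For the upper bound, use the minimizer of the cut-off network at
$\lambda=0$ as a trial potential in $\Sigma_{\rm MF}$. The bonds within the
range contribute at most $zS$. A longer bond has the weight
\begin{equation}
zc_{xy}(1-f_x)(1-f_y)\le\nu_{xy}f_x\le\nu_{xy}.
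\end{equation}
Its voltage is a sum of $|x-y|_1$ nearest-neighbor voltages. Apply the
Cauchy--Schwarz inequality to this sum, and add up all translates of the
bond. The long bonds then contribute at most
\begin{equation}
\sum_{|r|_\infty>R}e^{-2\alpha|r|}|r|_1^2\ \sum_{\rm n.n.}V_{xy}^2
\le Cpz\sum_{\rm n.n.}V_{xy}^2 .
\end{equation}
By Eq.~(\ref{local}) the last sum has mean at most
$d\Lambda\langle S\rangle_0+r_L$. Thus
$\langle\Sigma_{\rm MF}\rangle\le ze^{Cp\Lambda}\langle S\rangle_0$ for
large $L$, and we obtain the second result.

\emph{In case (ii) there is a constant $C$, depending only on $d$ and
$\alpha$, such that}
\begin{equation}
\left|\ln\frac{qD}{\mu k_BT}\right|\le
p\,\kappa^C\exp\left(Cs\sqrt{\ln\kappa}\right)
\label{result2}
\end{equation}
\emph{whenever the right side is at most $1$ and $L\ge L_0(s,p)$.}

To see that both bounds reach far into the degenerate regime, we estimate
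the factor $\gamma$ in Eq.~(\ref{general}). Let
$\bar E=p^{-1}\int Egf\,dE<0$ be the mean carrier energy. Integration by
parts gives $\partial p/\partial E_F=p|\bar E|/\sigma^2$. For $\tau>0$,
Jensen's inequality and $f\le1$ give
$e^{\tau|\bar E|}\le p^{-1}e^{\tau^2\sigma^2/2}$. Optimizing over $\tau$
yields
\begin{equation}
\gamma=\frac{s\sigma}{|\bar E|}\ge\frac{s}{\sqrt{2\ln(1/p)}} .
\end{equation}
For a finite range, take $p=s^{-2}$ and $s\to\infty$. Then
$qD/\mu k_BT=1+O(1/s)$, while $\gamma\ge s/(2\sqrt{\ln s})$ diverges. For a
variable range, take $p=\exp(-s^{3/2})$. The ratio again tends to $1$,
while $\gamma\ge s^{1/4}/\sqrt2$. Equation (\ref{general}) therefore
misses the mean square displacement by an unbounded factor, although it is
the relation appropriate to density profiles.

The concentration dependence of each coefficient follows as well. In case
(i), let $D_0$ and $\mu_0$ be the limits as $p\to0$. In this limit
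$p/z\to e^{s^2/2}$, so Eqs.~(\ref{defs}) and (\ref{result1}) give
\begin{equation}
e^{-\delta}\,\frac{ze^{s^2/2}}{p}\ \le\ \frac{D}{D_0},\ \frac{\mu}{\mu_0}
\ \le\ \frac{ze^{s^2/2}}{p}.
\label{law}
\end{equation}
This form of the mobility was obtained by Coehoorn \emph{et al.} from
approximate hopping models \cite{coehoorn}. Here it is derived, with an
error bound, from the many-carrier dynamics. It establishes the observation
of Ref.~\cite{li} that $D$ and $\mu$ rise together with $p$. On the other
hand, the large equilibrium deviation from Eq.~(\ref{classical}) reported
there cannot occur at zero field when $\delta$ is small.

We finally turn to experiment. A diode ideality factor of one has been
taken as evidence against Eq.~(\ref{general}) \cite{blom}, an inference
questioned in Ref.~\cite{li}. Assume the usual local-equilibrium
description, in which the current $J$ is proportional to
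$p\mu\,dE_F/dx$, and let $E_0(x)$ be the center of the density of states.
By Eq.~(\ref{law}), $p\mu$ is proportional to $e^{\beta(E_F-E_0)}$ within a
factor $e^{\delta}$, with $\delta$ evaluated at the largest concentration
in the layer. Integrating across the layer at an applied voltage $V_a$
gives
\begin{equation}
J\propto\frac{e^{\beta E_F(0)}\left(e^{\beta qV_a}-1\right)}
{\int e^{\beta E_0(x)}\,dx}
\end{equation}
within the same factor. For a given potential profile this is the classical
diode law, and $\gamma$ does not appear in it. A unit ideality factor is
thus compatible with a large $\gamma$.

The order $p$ in Eq.~(\ref{main}) cannot be improved, because already on an
ordered lattice the ratio differs from $1$ at first order in $p$
\cite{nakazato}. We do not know whether the factor $s$ is necessary, or
whether Eq.~(\ref{result2}) can be made polynomial in $s$. The constants
in the proof are large, so the bounds determine the scaling of the error
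and not its numerical size in a particular device. Finite fields and
Coulomb interactions are not covered.

In conclusion, the self-diffusion coefficient and the Ohmic mobility of
carriers hopping over a finite range in a Gaussian density of states obey
the classical Einstein relation whenever $p(1+\sigma/k_BT)\ll1$. This
includes a wide region in which the carriers are strongly degenerate and
the generalized factor is arbitrarily large. In the same region the
mean-field mobility is asymptotically exact. For variable range hopping the
classical relation has been proved in a narrower region, which is also
strongly degenerate.

\begin{thebibliography}{99}
\bibitem{bassler} H. B\"assler, Phys. Status Solidi B \textbf{175}, 15
(1993).
\bibitem{einstein} A. Einstein, Ann. Phys. (Leipzig) \textbf{17}, 549
(1905).
\bibitem{roichman} Y. Roichman and N. Tessler, Appl. Phys. Lett.
\textbf{80}, 1948 (2002).
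\bibitem{richert} R. Richert, L. Pautmeier, and H. B\"assler, Phys. Rev.
Lett. \textbf{63}, 547 (1989).
\bibitem{nenashev} A. V. Nenashev \emph{et al.}, Phys. Rev. B \textbf{81},
115203 (2010); \textbf{81}, 115204 (2010).
\bibitem{single} N. Gantert, P. Mathieu, and A. Piatnitski, Commun. Pure
Appl. Math. \textbf{65}, 187 (2012); A. Faggionato, N. Gantert, and M.
Salvi, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{55}, 1477 (2019); A.
Bou-Rabee and R. Xu, arXiv:2605.26082.
\bibitem{li} L. Li, N. Lu, and M. Liu, \emph{Universal Einstein Relation
Model in Disordered Organic Semiconductors under Quasi-equilibrium}, arXiv
preprint (October 2013). See also L. Li, N. Lu, M. Liu, and H. B\"assler,
Phys. Rev. B \textbf{90}, 214107 (2014).
\bibitem{fm} A. Faggionato and F. Martinelli, Probab. Theory Relat. Fields
\textbf{127}, 535 (2003).
\bibitem{quastel} J. Quastel, Ann. Probab. \textbf{34}, 1990 (2006).
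\bibitem{bisquert} J. Bisquert, Phys. Chem. Chem. Phys. \textbf{10}, 3175
(2008).
\bibitem{pasveer} W. F. Pasveer \emph{et al.}, Phys. Rev. Lett.
\textbf{94}, 206601 (2005).
\bibitem{cottaar} J. Cottaar and P. A. Bobbert, Phys. Rev. B \textbf{74},
115204 (2006).
\bibitem{richards} P. M. Richards, Phys. Rev. B \textbf{16}, 1393 (1977).
\bibitem{agam} O. Agam and I. L. Aleiner, arXiv:1404.3981.
\bibitem{shumilin} A. V. Shumilin and Y. M. Beltukov, arXiv:1904.03103.
\bibitem{miller} A. Miller and E. Abrahams, Phys. Rev. \textbf{120}, 745
(1960).
\bibitem{spohn} H. Spohn, J. Stat. Phys. \textbf{59}, 1227 (1990);
\emph{Large Scale Dynamics of Interacting Particles} (Springer, Berlin,
1991).
\bibitem{kesten} H. Kesten, in Lecture Notes in Mathematics, Vol. 1180
(Springer, Berlin, 1986), p. 125. For a short proof see \'A. Tim\'ar,
arXiv:0711.1713.
\bibitem{russo} L. Russo, Z. Wahrscheinlichkeitstheor. Verw. Geb.
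\textbf{56}, 229 (1981).
\bibitem{coehoorn} R. Coehoorn, W. F. Pasveer, P. A. Bobbert, and M. A. J.
Michels, Phys. Rev. B \textbf{72}, 155206 (2005).
\bibitem{blom} G. A. H. Wetzelaer, L. J. A. Koster, and P. W. M. Blom,
Phys. Rev. Lett. \textbf{107}, 066605 (2011).
\bibitem{nakazato} K. Nakazato and K. Kitahara, Prog. Theor. Phys.
\textbf{64}, 2261 (1980).
\end{thebibliography}

\end{document}
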